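# Reconstruction, complex frequencies, and ergodicity of the integrable rolling of a ball over a sphere

Claude

*Autonomous unpublished manuscript*

**Abstract.** A balanced spherical shell rolling without slipping and twisting over a fixed sphere of half its radius is integrable after reduction by $SO(3)$. We show that its motion in space is not. For every triaxial shell, no analytic first integral defined over a neighbourhood of a Liouville torus depends on the orientation. For Baire-generic parameters in an open set of shells and tori, the flow on $\mathbb T^2\times SO(3)$ is minimal and uniquely ergodic, so the contact point is equidistributed over the fixed sphere. For nearly isotropic shells this open set contains all tori outside a thin neighbourhood of the separatrix.

## 1. Introduction

Let a compact connected Lie group act freely on the phase space of a mechanical system and preserve its equations. Suppose that the reduced system has an invariant torus with a linear flow. In a trivialization over this torus, the actual motion is given by the *reconstruction equation*
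$$
\dot z=\omega,\qquad \dot g=g\,X(z),\qquad z\in\mathbb T^d. \tag{1.1}
$$

For Hamiltonian systems the solutions of (1.1) are again quasi-periodic, under natural hypotheses [18]. Nonholonomic systems need not conserve a momentum map, and there is no such theorem for them. Zenkov and Bloch [16] and Fassò, García-Naranjo and Giacobbe [6] related the question to the reducibility of (1.1). Fedorov and Jovanović [7] proved quasi-periodicity, after a change of time, for their integrable multidimensional Veselova system.

In the opposite direction, Eliasson [5] proved that a generic analytic system (1.1) on $\mathbb T^d\times SO(3)$, close to a constant one and with Diophantine $\omega$, is uniquely ergodic. See [11, 13, 14] for the general theory. That result perturbs $X$ arbitrarily, so it gives no information about a mechanical system with finitely many parameters.

We consider a balanced ball rolling without slipping and twisting over a fixed sphere [4, 12]. Borisov and Mamaev [3] found that the reduced system is integrable when the ball is a shell enclosing a sphere of half its radius. Gajić and Jovanović [9] extended this to $\mathbb R^n$ and identified the reduced trajectories with those of the Neumann system at zero energy.

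These results describe the path of the contact point on the shell, which stays in an annulus. They do not describe the motion of the shell in space. For the related model in which twisting is allowed, Borisov, Fedorov and Mamaev [2, §4] asked whether the contact point covers the whole fixed sphere, and showed that it stays in a ring in the case they integrated. We prove that without twisting the opposite behaviour occurs, and that it is generic on an open set of parameters.

The paper is organized as follows. Section 2 describes the system and states the results: generic unique ergodicity (Theorem 2.1) and the absence of further analytic integrals for every triaxial shell (Theorem 2.2). In Section 3 we locate the complex singularities of the reconstruction equation and compute the monodromy at one of them. Monodromy obstructions go back to Ziglin [17], and they usually concern integrals that are assumed to extend far into the complex domain. In Section 4 we obtain the necessary extension, even for approximate integrals, by making the frequency ratio complex, as Arnold did for circle maps [1], and using the Hartogs phenomenon. Section 5 shows that the resonances behind Eliasson's theorem must then occur in our system. Section 6 completes the proof.

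## 2. The rolling shell and the Neumann system

### 2.1. Definition of the system

Let the shell have mass $m$, radius $\rho$ and principal moments $I_1<I_2<I_3$. Put $b_i=I_i+m\rho^2$ and $B=\operatorname{diag}(b_1,b_2,b_3)$. Since $I_3\le I_1+I_2$, the vector $b$ belongs to
$$
\mathcal B=\{0<b_1<b_2<b_3<b_1+b_2\}.
$$

Let $g\in SO(3)$ be the orientation of the shell, and $\gamma$ the direction of the contact point in the frame of the shell. On the fixed sphere the contact point has direction $g\gamma$. For our ratio of radii, the constraints say that the angular velocity in the frame of the shell is $\gamma\times\dot\gamma$. The phase space is thus $TS^2\times SO(3)$. A vector $S$ at rest in space, seen from the shell, satisfies
$$
\dot S=\Omega\times S,\qquad \Omega=\dot\gamma\times\gamma. \tag{2.1}
$$

We fix the energy. By [9, Theorem 5.2], after a change of time depending only on $\gamma$, the reduced motion is $\gamma=y/|y|$, where $y=B^{1/2}x$ and $x$ solves the Neumann system
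$$
\ddot x=2Bx-4Qx,\qquad |x|=1,\qquad |\dot x|^2=2Q,\qquad Q=(Bx,x). \tag{2.2}
$$
A change of time affects neither the form of (2.1), nor minimality, nor unique ergodicity. In the new variables $\Omega=\dot y\times y/(y,y)$. This expression is unchanged when $y$ is multiplied by a scalar function.

### 2.2. Separation of variables

We recall the classical integration of (2.2), see [15]. Put
$$
\Pi(u)=\prod_i(u-b_i)=u^3-2\kappa u^2+\sigma_2u-\sigma_3.
$$
In sphero-conical coordinates,
$$
x_i^2=\frac{(b_i-u_1)(b_i-u_2)}{\Pi'(b_i)},\qquad Q=2\kappa-u_1-u_2,\qquad
\dot u_1=\frac{\sqrt8\,w_1}{u_1-u_2},\qquad \dot u_2=\frac{\sqrt8\,w_2}{u_2-u_1}. \tag{2.3}
$$
The points $P_k=(u_k,w_k)$ lie on the genus two curve
$$
w^2=\Pi(u)R(u),\qquad R(u)=(u-c)(u-2\kappa+c),
$$
where $c$ is a first integral. The regular Liouville tori correspond to
$$
p=(b,c)\in\mathcal P=\{b\in\mathcal B,\ b_1<c<b_3,\ c\ne b_2\}.
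$$
For each $p$ there are two tori, exchanged by time reversal, and $\mathbb T_p$ denotes either one. The values $c=b_1$ and $c=b_3$ give the stable steady rollings. The value $c=b_2$ gives the separatrix.

Let $e_1<\dots<e_5$ be the finite branch points. The triangle inequality gives
$$
e_4=b_3<\kappa<2\kappa-c=e_5. \tag{2.4}
$$
Put $O_1=[e_1,e_2]$, $O_2=[e_3,e_4]$ and $O_3=[e_5,\infty]$. Real motions have $u_k\in O_k$ for $k=1,2$.

The flow is linear in the Abel coordinates
$$
\mathbf a=\mathcal A(P_1)+\mathcal A(P_2)\in\mathbb C^2,\qquad \mathcal A(P)=\int_\infty^P(1,u)\,\frac{du}{w},
$$
and the first component of $\mathbf a$ is constant along it. Let $\Theta$ be the theta function that vanishes simply on the image of $\mathcal A$. The functions $\Theta x_i$ are entire. Hence $F=\Theta^2Q$ and $F\Omega$ are entire.

The torus $\mathbb T_p$ is the quotient of a translate of $\mathbb R^2$ by a sublattice of finite index of the real periods. Locally in $p$ we choose affine coordinates $z$, analytic in $p$, in which $\mathbb T_p=\mathbb R^2/2\pi\mathbb Z^2$. After a constant rescaling of time the flow is
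$$
\dot z=\omega=(\alpha,1).
$$

The frequency ratio $\alpha$ is a Möbius function of $\varpi_1/\varpi_2$, where $\varpi_k=\int_{O_k}du/|w|$. Cauchy's theorem gives $\varpi_2=\varpi_1+\varpi_3$. As $c\to b_2$, the integrals $\varpi_1,\varpi_2$ diverge and $\varpi_3$ stays bounded. So, for fixed $b$, the function $\alpha(c)$ is not constant on any interval.

### 2.3. Main results

**Theorem 2.1.** *There are an open set $\mathcal W\subset\mathcal P$ and a dense $G_\delta$ subset of $\mathcal W$ such that, for $p$ in this subset, the motion of the shell on $\mathbb T_p\times SO(3)$ is minimal and uniquely ergodic. The set $\mathcal W$ has the following properties.*

*(i) For each $b$ in an open dense subset of $\mathcal B$, it contains all $(b,c)\in\mathcal P$ with $c$ close enough to $b_1$ or to $b_3$.*

*(ii) Given $\beta_1<\beta_2<\beta_3$ and $\eta>0$, it contains all $(b,c)\in\mathcal P$ with $b_i=1+t\beta_i$ and $|c-b_2|>\eta t$, provided $t>0$ is small enough.*

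By the Kuratowski–Ulam theorem, for a residual set of shells the conclusion holds for a residual set of their tori in $\mathcal W$. The unique invariant measure is $SO(3)$-invariant. Hence, for every motion over such a torus, the contact point $g\gamma$ is equidistributed on the fixed sphere with respect to area.

**Theorem 2.2.** *Let $b\in\mathcal B$ be arbitrary, and let $U$ be a connected neighbourhood of any regular Liouville torus in the reduced energy level. Every real-analytic first integral on $U\times SO(3)$ is independent of $g$.*

**Remark 2.1.** The $n$-dimensional integrable system of [9] contains ours as an invariant subsystem whenever three of its parameters $a_i^{-1}$ are proportional to $b_1,b_2,b_3$. For generic $b$ its unreduced flow therefore has minimal sets $\mathbb T^2\times SO(3)$, and is not quasi-periodic.

**Remark 2.2.** Genericity in Theorem 2.1 is in the sense of category. We make no claim about the measure of the set of ergodic tori, or about ergodicity outside $\mathcal W$.

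Let $V_\ell$ be the real irreducible representation of $SO(3)$ of dimension $2\ell+1$. We extend its scalar product $(\cdot,\cdot)$ bilinearly to $V_\ell\otimes\mathbb C$. By the Peter–Weyl theorem, invariant functions on $\mathbb T_p\times SO(3)$ that depend on $g$ correspond to nonzero solutions of
$$
\partial_\omega S=\Omega(p,z)\,S,\qquad S\colon\mathbb T^2\to V_\ell,\qquad \ell\ge1. \tag{2.5}
$$
Here $\Omega\in\mathbb R^3\cong so(3)$ acts in $V_\ell$. By *transport* we mean the solution operator of (2.5) along a path in a complex trajectory $z+\mathbb C\omega$.

## 3. Singularities of the reconstruction equation

### 3.1. A segment of tori free of poles

Let $D_0,D_1,D_2\in\mathbb R^2$ be the integrals of $(1,u)\,du/|w|$ over $(-\infty,e_1)$, $(e_2,e_3)$ and $(e_4,e_5)$. Then $D_1=D_0+D_2$, and the imaginary parts of the periods form the lattice $\Lambda=2\mathbb ZD_0+2\mathbb ZD_2$. Real motions have $\operatorname{Im}\mathbf a\equiv D_1\pmod\Lambda$.

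**Lemma 3.1.** *The function $F$ has no zeros with $\operatorname{Im}\mathbf a=sD_1$, $0<|s|\le1$. At a zero with $s=0$ that is not a period, $P_2=\overline{P_1}$, $\operatorname{Re}u_1=\kappa$ and $u_1\neq\kappa$.*

*Proof.* Let $L$ be the linear form with $L(D_1)=0$ and $L(D_2)=1$, so that $L(\Lambda)=2\mathbb Z$. On a suitable sheet over the upper half-plane, the harmonic function $h=L(\operatorname{Im}\mathcal A)$ equals $0$ on $O_3$ and $1$ on $O_1\cup O_2$. Its normal derivative vanishes on the rest of the real axis.

Extend $h$ by $h(\bar u)=h(u)$. It is then harmonic off $O_1\cup O_2\cup O_3$, with values in $(0,1)$. For every point $P$ over $u$ we have $L(\operatorname{Im}\mathcal A(P))\equiv\pm h(u)\pmod2$.

Consider $h(u)-h(2\kappa-\bar u)$ on the half-plane $\operatorname{Re}u<\kappa$. By (2.4), the first term is superharmonic and the second is subharmonic. The difference is bounded, vanishes on the boundary, and is positive on $O_2$. Therefore
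$$
h(u)>h(2\kappa-u)\qquad\text{for }\operatorname{Re}u<\kappa. \tag{3.1}
$$

Let $F(\mathbf a)=0$ with $\operatorname{Im}\mathbf a=sD_1$ and $|s|\le1$. If $\mathbf a$ is a period, then $s=0$. Suppose it is not. If exactly one $P_k$ were at infinity, $Q$ would have a double pole and $F$ would not vanish. So both points are finite and $u_1+u_2=2\kappa$.

The relation $L(\operatorname{Im}\mathbf a)=0$ gives $h(u_1)=h(u_2)$. By (3.1), $\operatorname{Re}u_1=\kappa$ and $u_2=\bar u_1$. Thus $P_2$ is either $\overline{P_1}$ or its image under the hyperelliptic involution. The second case would give $2h(u_1)\in2\mathbb Z$, which is false. In the first case $\operatorname{Im}\mathbf a\in\Lambda$, so $s=0$. Finally, $u_1=\kappa$ would make $\mathbf a$ a period. ∎

In the coordinates $z$, Lemma 3.1 provides a point $z_*(p)$, representing the origin of the Jacobian, such that
$$
F\ne0\quad\text{for}\quad \operatorname{Im}z=(1-s)Y,\quad 0<s\le1,\qquad Y=\operatorname{Im}z_*.
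$$
Both signs of $Y$ are available. The first component of $D_1$ is nonzero, so we can choose the sign with $Y_1-\alpha Y_2>0$.

We use the following local tube theorem [10, §8.7]. Let $f$ be holomorphic near $0$, with $f(x+ise)\ne0$ for small real $x$ and small $s>0$. Then $|f(x+iy)|\ge \mathrm{const}\,|y|^m$, for some $m$, for small real $x$ and all small $y$ in a conic neighbourhood of $e$.

Apply this to $F(p,z_*(p)+z)$ in all the variables $(p,z)$, after a linear change of $z$ that makes $Y$ independent of $p$. By compactness there are constants $c_0,C,m$, locally uniform in the real parameter $p_0$, such that
$$
|\Omega(p,z)|\le Cs^{-m}\quad\text{if}\quad |p-p_0|\le c_0s,\quad |\operatorname{Im}z-(1-s)Y(p_0)|\le c_0s,\quad 0<s\le1. \tag{3.2}
$$
In (3.2) the parameter $p$ may be complex.

### 3.2. Tangencies

**Lemma 3.2.** *Fix $J>0$. Locally, outside a closed set of parameters that is discrete on each line $b=\mathrm{const}$, all real zeros of $t\mapsto F(z_*+t\omega)$ with $0<|t|\le J$ are simple.*

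*Proof.* The trajectory returns to the origin of the Jacobian within time $J$ only if $\alpha$ is rational with bounded denominator.

At any other multiple zero, Lemma 3.1 and (2.3) give $w_1=w_2$. When $u_1+u_2=2\kappa$ we have
$$
w_1^2-w_2^2=R(u_1)(u_1-u_2)(\sigma_2-u_1u_2).
$$
So $u_1,u_2$ are the roots of $v(u)=u^2-2\kappa u+\sigma_2$. They are non-real, by the triangle inequalities.

Such a point lies on our trajectory only if the first component $\mathbf a_1$ of its Abel image is a period of $du/w$. For $|t|\le J$ this gives locally finitely many analytic equations. We show that none of them holds identically in $c$.

Put $d=c(2\kappa-c)-\sigma_2$, so that $w^2=(uv-\sigma_3)(v+d)$, and continue analytically to a neighbourhood of $d=0$. The curve is smooth at $d=0$, so its periods are holomorphic there. Let $u_\pm(v)$ be the two local inverses of $v(u)$. Up to a half-period and a sign,
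$$
\mathbf a_1=\int_{-d}^0\frac{(u_+v-\sigma_3)^{-1/2}-(u_-v-\sigma_3)^{-1/2}}{u_+-u_-}\,\frac{dv}{\sqrt{v+d}}.
$$
The two square roots in the numerator agree at $v=0$, because $w_1=w_2$. The first fraction therefore has a simple zero at $v=0$, and the integral is asymptotic to a nonzero multiple of $d^{3/2}$. It is not holomorphic at $d=0$. ∎

### 3.3. Monodromy at the origin of the Jacobian

Near $z_*$ write $\mathbf a=-2(\eta,t)$ and $u_k=\xi_k^{-2}$. Then $\eta$ labels the trajectories, $t$ is proportional to time, and
$$
t=\xi_1+\xi_2+O(\xi^3),\qquad \eta=\tfrac13(\xi_1^3+\xi_2^3)+O(\xi^5).
$$
Put $6\eta=-\lambda^3$ and $t=\lambda T$. For $T$ in a compact subset of $\mathbb C\setminus\{0\}$,
$$
\begin{gathered}
\xi_1\xi_2=\lambda^2\,\frac{2T^3+1}{6T}+O(\lambda^4),\qquad
\xi_1^2+\xi_2^2=\lambda^2\,\frac{T^3-1}{3T}+O(\lambda^4),\\
(\xi_1^2-\xi_2^2)^2=-\tfrac13\lambda^4\,T(T^3+2)+O(\lambda^6).
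\end{gathered} \tag{3.3}
$$

Give $t$ weight $1$ and $\eta$ weight $3$. The term of lowest weight of $\Theta$ is a multiple of $t^3-3\eta$. By (3.3), that of $F$ is then a nonzero multiple of $t(t^3+6\eta)$. A nearby trajectory thus contains exactly four zeros of $F$ near $z_*$. One is near $T=0$ and the others are near the cube roots of unity.

Fix two holomorphic transversals through the points $t=\pm t_0$ of the trajectory $\eta=0$, with $t_0>0$ small. For small imaginary $\eta$, let $A_0(\eta)$ be the transport between them along the straight segment, passing the central zero on either side. Let $A_k(\eta)$ be its continuation after $k$ turns of $\eta$ around $0$.

**Lemma 3.3.** *The operator $A_0$ continues analytically along every path in a punctured neighbourhood of $\eta=0$. For bounded $\arg\eta$ its norm is at most $\exp(|\eta|^{-C})$. For $\ell\ge1$ and small imaginary $\eta$,*
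$$
\max_{k=1,2}|(A_k-A_0)v|\ge\exp(-|\eta|^{-C})\,|v|,\qquad v\in V_\ell\otimes\mathbb C.
$$
*The constants are locally uniform in $p$.*

*Proof.* The four zeros are distinct for $\eta\neq0$, and the path can be kept at a distance of order $|\lambda|$ from them. On it $|\Omega|\le C|\lambda|^{-4}$. This proves the first two assertions, and gives the same bound for the transport along any part of the path.

The paths $\Gamma_k$ defining $A_k$ can be taken to coincide for $|T|\ge2$. It therefore suffices to study the transport $M_k$ along the loops $\Gamma_0^{-1}\Gamma_k$, which lie in a fixed compact part of the $T$-plane.

*The local model.* By (2.3), up to a common factor,
$$
y_i=\sqrt{\frac{b_i}{\Pi'(b_i)}}\,\Big(1-\frac{b_i}{2}(\xi_1^2+\xi_2^2)-\frac{b_i^2}{8}(\xi_1^2-\xi_2^2)^2+O(\lambda^6)\Big).
$$
The vectors $v_k=\big(b_i^k\sqrt{b_i/\Pi'(b_i)}\big)_i$, $k=0,1,2$, form a basis, with $(v_0,v_0)=0$ and $(v_0,v_1)=1$. Put $n_+=v_0$. Let $n_-$ be the null vector in the span of $v_0,v_1$ with $(n_+,n_-)=1$, and let $n_0$ be a unit vector orthogonal to both.

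Apply the complex rotation $n_\pm\mapsto\lambda^{\pm1}n_\pm$ and divide by the coefficient of $n_+$. By (3.3),
$$
y=n_++E\,n_-+\lambda^3Z\,n_0,\qquad E=\frac{1-T^3}{6T}+O(\lambda^2),\qquad Z=Z_0\,T(T^3+2)+O(\lambda^2),
$$
where $Z_0\ne0$.

Write $(a\wedge a')S=a\,(a',S)-a'\,(a,S)$. Put $H=n_+\wedge n_-$ and $N_\pm=n_\pm\wedge n_0$, so that $[H,N_\pm]=\pm N_\pm$. Equation (2.1) becomes
$$
\frac{dS}{dT}=\frac1{2E}\Big(E'H+\lambda^3\big(Z'N_++(EZ'-ZE')N_-\big)+O(\lambda^6)\Big)S.
$$
Substitute $S=E^{H/2}\tilde S$ and integrate by parts. Along a loop on which $E^{1/2}$ is single-valued, the transport is
$$
1+\tfrac34\lambda^3\Big(N_+\oint ZE^{-5/2}dE-N_-\oint ZE^{-1/2}dE\Big)+O(\lambda^5), \tag{3.4}
$$
where $E$ and $Z$ are taken at $\lambda=0$.

*The periods.* On the elliptic curve $\mathcal E\colon W^2=T(1-T^3)$, the two forms in (3.4) are nonzero constant multiples of
$$
\vartheta_-=(2+5T^3+2T^6)\frac{dT}{W},\qquad \vartheta_+=\frac{T^2}{(1-T^3)^2}\,\vartheta_-.
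$$
Let $j=e^{2\pi i/3}$. The automorphism $\varrho(T,W)=(jT,j^2W)$ fixes both points at infinity and multiplies $\vartheta_\pm$ by $j^{\pm1}$. So the residues at infinity vanish. The residues at the branch points vanish because the forms are odd in $W$.

Up to a common nonzero factor, the periods around the segment $[0,1]$ are
$$
\int_0^1(2+5u+2u^2)\,u^{-5/6}(1-u)^{-1/2}du>0
$$
and, as a finite part,
$$
\int_0^1(2+5u+2u^2)\,u^{-1/6}(1-u)^{-5/2}du=\Big(2-\frac{25}4-\frac{55}4\Big)\,\mathrm B\Big(\frac56,-\frac32\Big)\ne0.
$$
Thus $\vartheta_\pm$ define nonzero cohomology classes. Any nonzero $\Delta\in H_1(\mathcal E,\mathbb Z)$ spans the rational homology together with $\varrho\Delta$. Hence both forms have nonzero periods on every such $\Delta$.

*The cycles.* Prolong $\Gamma_0$ to infinity in both directions and lift it to a path $\tilde\Gamma$ on $\mathcal E$. One turn of $\eta$ rotates the four zeros by $2\pi/3$. So $\Gamma_0^{-1}\Gamma_k$ lifts to a closed loop in the class $\Delta_k=\varrho^k\tilde\Gamma-\tilde\Gamma$, and $\Delta_2=\Delta_1+\varrho\Delta_1$.

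We claim that $\int_{\tilde\Gamma}dT/W\ne0$. If $\tilde\Gamma$ joins the two different points at infinity, this is Abel's theorem. Otherwise $\Gamma_0$ leaves an even number of branch points on each side. For imaginary $\eta$ the real $t$-axis separates the roots of $t^3=-6\eta$, so there are two on each side. Then $\tilde\Gamma$ is a nontrivial cycle, which proves the claim.

Since $\varrho$ multiplies $dT/W$ by $j^{-1}$, it follows that $\Delta_1\ne0$. By (3.4), $M_k=1+\lambda^3X_k+O(\lambda^5)$, where
$$
X_1=a_+N_++a_-N_-,\qquad X_2=(1+j)a_+N_++(1+j^{-1})a_-N_-,\qquad a_\pm\ne0.
$$
These elements have the same span as $N_+$ and $N_-$, so they generate $so(3,\mathbb C)$. They therefore annihilate no common nonzero vector of $V_\ell\otimes\mathbb C$. Thus $\max_k|(M_k-1)v|\ge\mathrm{const}\,|\lambda|^3|v|$, which gives the last assertion. ∎

## 4. Complex frequencies and the absence of integrals

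Let $W$ be an open subset of $\mathcal P$, or an interval of values of $c$ with $b$ fixed. Assume that $\alpha$ is part of a system of analytic coordinates $(\alpha,\beta)$ on $W$. Given $p_0=(\alpha_0,\beta_0)$, we keep $\beta=\beta_0$ and put $\alpha=\alpha_0+\zeta$ with $\zeta$ complex.

**Proposition 4.1.** *Let $\ell\ge1$. There are a nonempty open set $W'\subset W$ and numbers $N,r_0>0$ with the following property. For $p_0\in W'$ and $r<r_0$, there is no holomorphic function $S(\zeta,z)\in V_\ell\otimes\mathbb C$, defined for $|\zeta|\le r$, $|\operatorname{Im}z|\le r$ and periodic in $z$, such that*
$$
|S|\le 1/r,\qquad (S,S)|_{\zeta=0}=1,\qquad |\partial_\omega S-\Omega S|\le\exp(-r^{-N}).
$$

*Proof.* Shrink $W$ so that (3.2) is uniform, and suppose that $S$ exists. Below, $r$ is small and the constants do not depend on $N$.

Call a quantity *moderate* if it is at most $\exp(r^{-C})$, and *negligible* if it is at most $\exp(-r^{-N+C})$. For large $N$, a moderate quantity times a negligible one is negligible.

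*Step 1: extension to a large tube.* Put $Y=Y(p_0)$ and
$$
\mathcal Y(c',s_0)=\bigcup_{s_0\le s\le1}\{y\in\mathbb R^2:|y-(1-s)Y|\le c's\}.
$$
This set is convex and contains $0$. By (3.2), for a suitable $C_1$ we have $|\Omega|\le r^{-C}$ when $|\zeta|\le r$ and $\operatorname{Im}z\in\mathcal Y(c_0,C_1r)$. Write $\mathcal Y=\mathcal Y(c_0/2,C_1r)$.

Let $|\zeta|=r$ and $|\operatorname{Im}\zeta|\ge r^2$. Since $\alpha$ is not real, for each $y\in\mathcal Y$ there is a unique $T_y\in\mathbb C$ with $\operatorname{Im}(T_y\omega)=y$. It satisfies $|T_y|\le Cr^{-2}$. For $|\operatorname{Im}z-y|\le r^4$, let $S^y(z)$ be the transport of $S(z-T_y\omega)$ to $z$ along the straight segment. This function is holomorphic, periodic and moderate.

If $|y-y'|\le r^4$, then $S^y-S^{y'}$ is negligible on $\operatorname{Im}z=y'$. Indeed, the two starting points are joined by a short segment of the trajectory on which $S$ has negligible defect. The triangle that they form with $z$ lies in the tube.

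Shift the contour from $\operatorname{Im}z=0$ to $\operatorname{Im}z=y$ in $O(r^{-4})$ such steps. The Fourier coefficients of $S$ then satisfy
$$
|S_k(\zeta)|\le(\text{moderate})\,e^{k\cdot y}+(\text{negligible})\,e^{C|k|}.
$$
For $|k|\le n=r^{-N+C}$, with $C$ large enough, the second term is absorbed in the first.

On the remaining arcs of $|\zeta|=r$ we have $|S_k|\le1/r$. Their harmonic measure, seen from $|\zeta|\le r/2$, is $O(r)$. Since $\log|S_k|$ is subharmonic,
$$
|S_k(\zeta)|\le(\text{moderate})\exp\Big((1-Cr)\min_{y\in\mathcal Y}k\cdot y\Big),\qquad |\zeta|\le r/2,\quad |k|\le n.
$$

Thus $S^\flat=\sum_{|k|\le n}S_ke^{ik\cdot z}$ and its derivatives are moderate on the tube over $(1-Cr)\mathcal Y$. For real $z$, the defect $\partial_\omega S^\flat-\Omega S^\flat$ is negligible, and so is $(S^\flat,S^\flat)-1$ at $\zeta=0$. By the three lines theorem they remain negligible after the tube is shrunk by a further factor $1-r$. So, for some $C_2$, all these bounds hold on
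$$
|\zeta|\le r/2,\qquad \operatorname{Im}z\in\mathcal Y(c_0/4,C_2r). \tag{4.1}
$$

*Step 2: extension past the singular trajectory.* For real $\tau$ put
$$
z_\tau(\zeta,\eta)=z_*(p)+\tau(\alpha_0,1)+\frac{\eta+\tau\zeta}{Y_1-\alpha Y_2}\,Y,\qquad s_\tau(\zeta,\eta)=S^\flat(\zeta,z_\tau).
$$
For fixed $(\zeta,\eta)$, all the points $z_\tau$ lie on one complex trajectory. Its label $\eta$ is a constant multiple of the label in §3.3, and the factor is real at $\zeta=0$.

There is a constant $C_3$, *independent of $J$*, with the following property. For any fixed $J$, for $|\tau|\le J$, $|\eta|\le6Jr$ and small $r$, the point $z_\tau$ lies in (4.1) whenever
$$
\operatorname{Im}(\eta+\tau\zeta)\le-C_3r. \tag{4.2}
$$

Fix $J\ge8(C_3+2)$ and a small $t_0>0$. By Lemma 3.2, after increasing $J$ slightly, we can choose $W'$ on which $F(z_*+t\omega)$ has only simple zeros for $0<|t|\le J$, and none at $\pm t_0,\pm J$.

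When $\operatorname{Im}\eta\le-Jr$, the straight segment from $z_{-J}$ to $z_{-t_0}$ lies in (4.1). It passes each of these simple zeros on a fixed side. We can therefore replace it by a path with fixed small detours. The transport $P(\zeta,\eta)$ along this path is holomorphic and bounded in a full neighbourhood of $(0,0)$. For $\operatorname{Im}\eta\le-Jr$ the difference $Ps_{-J}-s_{-t_0}$ is negligible.

Put $\chi(\zeta)=J\zeta/2-iJ\zeta^2/(2r)$. For $\zeta=\frac r2e^{i\phi}$,
$$
\operatorname{Im}\chi=\frac{Jr}4\Big(\sin\phi+\sin^2\phi-\frac12\Big)\le J\max(\operatorname{Im}\zeta,0)-\frac{Jr}8.
$$
Together with (4.2), this shows that
$$
s_L(\eta)=\frac1{2\pi}\int_0^\pi(Ps_{-J})\big(\zeta,\eta+\chi(\zeta)\big)\,d\phi+\frac1{2\pi}\int_\pi^{2\pi}s_{-t_0}\big(\zeta,\eta+\chi(\zeta)\big)\,d\phi
$$
is holomorphic and moderate for $|\eta|<5Jr$, $\operatorname{Im}\eta<r$. This domain contains the disc $|\eta|<r$.

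For $\operatorname{Im}\eta\le-2Jr$, the mean value theorem shows that $s_L(\eta)-s_{-t_0}(0,\eta)$ is negligible. In the same way, using $s_J$ and $\chi(-\zeta)$, we obtain a function $s_R$ on the same domain that extends $s_{t_0}(0,\eta)$ up to a negligible error.

*Step 3: contradiction.* For $\operatorname{Im}\eta\le-2Jr$, the functions $s_R-A_0s_L$ and $(s_L,s_L)-1$ are negligible. Continue them from $-3iJr$ to $-ir/2$, and then twice around the circle $|\eta|=r/2$. This path is covered by a chain of boundedly many discs with radii comparable to $r$, on which both functions are moderate. By the three circles theorem they remain negligible.

The functions $s_L$ and $s_R$ are single-valued. So at $\eta=-ir/2$ the vectors $(A_k-A_0)s_L$, $k=1,2$, are negligible, while $|s_L|\ge1/2$. For large $N$ this contradicts Lemma 3.3. ∎

*Proof of Theorem 2.2.* An integral that depends on $g$ gives a nonzero analytic solution $S(c,z)$ of (2.5) for some $\ell\ge1$. Choose an interval $W$ on which $\alpha$ is a coordinate and $S(c,\cdot)\not\equiv0$. Take $p_0\in W'$ with $\alpha$ irrational. The first integral $(S,S)$ is a positive constant on $\mathbb T_{p_0}$, and we normalize it to $1$. The holomorphic extension of $S$ contradicts Proposition 4.1. ∎

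## 5. Resonances near a periodic torus

### 5.1. Normal form

When $\alpha$ is rational, the transport along each closed reduced orbit is a rotation. Consider a compact analytic arc $a\mapsto(\alpha_0,\beta(a))$ with $\alpha_0$ rational. We call it a *twisting arc* if the angles of all these rotations lie in $(0,\pi)$, and their mean over the torus is not constant in $a$. The mean is analytic in $a$, so every subarc of a twisting arc is twisting.

Near such an arc, change the basis of $\mathbb Z^2$ and rescale time so that $\omega=(\xi,1)$. Here $\xi$ is a local coordinate replacing $\alpha$, and $\xi=0$ on the arc. Denote the angles by $2\pi\varphi(a,z_1)$ and the oriented axes by $s_0(a,z)$. Let $\mathbf e$ be the third coordinate vector of $\mathbb R^3$, and $\operatorname{Rot}(\psi)$ the rotation about it through the angle $\psi$.

**Lemma 5.1.** *For every $L$ there is a substitution $S=U\operatorname{Rot}(\psi)\tilde S$ that changes $\Omega$ into*
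$$
\nu(\xi,a)\,\mathbf e+O(\xi^L). \tag{5.1}
$$
*Here $U(\xi,a,z)\in SO(3)$ is analytic and periodic in $z$, with $U(0,a,z)\mathbf e=s_0$. The periodic function $\psi(z_1)$ satisfies $\xi\,\partial_1\psi=\varphi_L-\nu$, where $\varphi_L=\varphi+O(\xi)$ is analytic and $\nu$ is its mean. On*
$$
|\xi-\varepsilon|\le\varepsilon^2,\qquad |\operatorname{Im}z_j|\le\varepsilon,
$$
*the substitution is bounded and (5.1) holds, uniformly for small $\varepsilon>0$.*

*Proof.* Let $\xi=0$. Choose an analytic periodic frame along $z_2=0$ with third vector $s_0$. Transport it along the orbits and multiply it by $\operatorname{Rot}(-\varphi z_2)$. The resulting frame is periodic, and in it $\Omega=\varphi\,\mathbf e+O(\xi)$.

Since $0<\varphi<1/2$, the equation
$$
\partial_2X-\varphi\,\mathbf e\times X=f-\langle f_3\rangle_{z_2}\,\mathbf e
$$
has an analytic periodic solution for every analytic $f$. Successive substitutions $\exp(\xi^kX)$ therefore give $\Omega=\varphi_L(\xi,a,z_1)\,\mathbf e+O(\xi^L)$.

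The rotation by $\psi$ replaces $\varphi_L$ by its mean. The function $\xi\psi$ is real-analytic, so $\operatorname{Im}\psi$ is bounded on the stated domain. ∎

### 5.2. Invariant sections at a resonance

Let $v\colon\mathbb T^2\to V_\ell$ be a trigonometric polynomial, with $\ell\ge1$. Let $f_v(p)$ be the norm of the orthogonal projection of $v$ onto the $L^2$ solutions of (2.5). By the mean ergodic theorem, $f_v$ is the infimum of the norms of the finite time averages of $v$. Hence it is upper semicontinuous in $p$.

**Proposition 5.1.** *Let $W'$ be an open set satisfying the conclusion of Proposition 4.1 for $V_1$, and let it contain a twisting arc $\mathcal I$. Then*
$$
\inf_{W'}f_v\le\tfrac12\sup_{\mathcal I}f_v.
$$

*Proof.* Pass to a subarc on which $\partial_a\nu(0,a)\ne0$. With $N$ from Proposition 4.1, put
$$
K=\varepsilon^{-3N-2},\qquad \mu=K^{-8},\qquad d_k(\xi)=k\cdot\omega-\nu(\xi,a),\qquad |k|=|k_1|+|k_2|.
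$$
We use Lemma 5.1 and let $\varepsilon\to0$. The symbol $O(\varepsilon^\infty)$ denotes a power of $\varepsilon$ that can be made as high as we wish by the choice of $L$.

*Step 1: separation of resonances.* We choose $a=a(\varepsilon)$ so that, for real $\xi$ with $|\xi-\varepsilon|\le\varepsilon^2$,
$$
\min_{|k|\le K}|d_k(\xi)|\le\mu\quad\Longrightarrow\quad\min_{0<|n|\le K^2}|n\cdot\omega|\ge\mu. \tag{5.2}
$$
If a pair $(k,n)$ violates (5.2), then $\xi$ is within $\mu$ of $-n_2/n_1$, and $|d_k(-n_2/n_1)|\le CK\mu$. This excludes a set of values of $a$ of measure $O(K\mu)$. There are $O(K^6)$ pairs, so a suitable $a$ exists.

Suppose that $|d_k|\le\mu$ somewhere in the complex disc $|\xi-\varepsilon|\le\varepsilon^2$. Since $\nu$ stays away from the integers, $|k_1|\ge\mathrm{const}/\varepsilon$. Also $d_k'=k_1+O(1)$. So the set $\{|d_k|\le\mu\}$ has diameter at most $\mu$, and $d_k$ has at most one zero $\xi_k$, which is simple and real.

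We can therefore choose a disc $\mathbb D$ centred at $\varepsilon$, with radius between $\varepsilon^2/4$ and $\varepsilon^2/2$, such that $|d_k|\ge\mu$ on $\partial\mathbb D$ for all $|k|\le K$.

*Step 2: an invariant vector up to resonant terms.* Write a unit vector as
$$
\tilde S=\frac{\big(m+m^*,\,-i(m-m^*),\,1-mm^*\big)}{1+mm^*},\qquad m^*(\xi,z)=\overline{m(\bar\xi,\bar z)}.
$$
Equation (2.5) in $V_1$ becomes a Riccati equation $\partial_\omega m=i\nu m+\Phi(m)$. The coefficients of the quadratic polynomial $\Phi$ are $O(\varepsilon^\infty)$ in the Banach algebra norm
$$
\|f\|=\sum_k\sup_{\mathbb D}|f_k|\,e^{\varepsilon|k|/2}.
$$

Define
$$
\mathcal Df=\sum_{|k|\le K}\frac{f_k(\xi)-f_k(\xi_k)}{i\,d_k(\xi)}\,e^{ik\cdot z},
$$
where $f_k(\xi_k)$ is replaced by $0$ if $d_k$ has no zero in $\mathbb D$. By the maximum principle, $\|\mathcal D\|\le2/\mu$. The contraction principle gives a solution of $m=\mathcal D\Phi(m)$, holomorphic in $\xi\in\mathbb D$, with $\|m\|=O(\varepsilon^\infty)$. Its residual is
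$$
\mathcal R=\partial_\omega m-i\nu m-\Phi(m)=-\sum_{|k|\le K}\lambda_ke^{ik\cdot z}-\sum_{|k|>K}\Phi(m)_ke^{ik\cdot z},
$$
with constants $\lambda_k=\Phi(m)_k(\xi_k)$. Put $\lambda=\max|\lambda_k|$, so that $\lambda=O(\varepsilon^\infty)$.

If $\lambda\le e^{-K\varepsilon/4}$, then $|\mathcal R|\le e^{-K\varepsilon/8}$ for $|\operatorname{Im}z_j|\le\varepsilon/16$. Returning to the original frame and coordinates, we obtain a function forbidden by Proposition 4.1, with $r=\varepsilon^3$. Hence, for all small $\varepsilon$,
$$
\lambda>e^{-K\varepsilon/4}. \tag{5.3}
$$

*Step 3: the system at the strongest resonance.* Fix $k$ with $|\lambda_k|=\lambda$. From now on $\xi$ and $z$ are real. Change the frame by the rotation represented by
$$
(1+|m|^2)^{-1/2}\begin{pmatrix}1&-\bar m\\ m&1\end{pmatrix}\in SU(2).
$$
In the new frame,
$$
\|\Omega_3-\nu\|=O(\varepsilon^\infty),\qquad \Omega_1+i\Omega_2=\frac{-2i\mathcal R}{1+|m|^2}.
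$$

By the intermediate value theorem there is a real $\xi'\in\mathbb D$ at which the mean of $\Omega_3$ equals $k\cdot\omega$. There $|d_k|\le\mu$, so the conclusion of (5.2) holds. Let $p'\in W'$ be the corresponding parameter.

Let $\chi$ be the solution with zero mean of $\partial_\omega\chi=\sum_{0<|n|\le K^2}(\Omega_3)_ne^{in\cdot z}$. By (5.2), $\chi=O(\varepsilon^\infty)$. Change the frame by $\operatorname{Rot}(k\cdot z+\chi)$. By (5.3) the Fourier tails are $o(\lambda)$, and we obtain
$$
\Omega_3=o(\lambda),\qquad \Omega_1+i\Omega_2=\frac{2ie^{-i\chi}}{1+|m|^2}\sum_{|k'|\le K}\lambda_{k'}e^{i(k'-k)\cdot z}+o(\lambda).
$$
The displayed main term has mean $2i\lambda_k+o(\lambda)$. The absolute values of its Fourier coefficients sum to $O(K^2\lambda)$, and the harmonics of order above $K^2$ contribute $o(\lambda)$.

By (5.2), we can remove the harmonics $0<|n|\le K^2$ by a substitution $\exp X$ with $X=O(K^2\lambda/\mu)=O(\varepsilon^\infty)$. The quadratic error is $O(K^2\lambda|X|)=o(\lambda)$. In the final frame,
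$$
\Omega=\Omega^0+o(\lambda),\qquad \Omega^0\ \text{constant},\qquad \Omega^0\perp\mathbf e,\qquad |\Omega^0|\sim2\lambda. \tag{5.4}
$$

*Step 4: the projection of $v$.* For a unit vector $s$, let $\mathsf Y(s)\in V_\ell$ be the unit zonal harmonic with axis $s$. Then $(\mathsf Y(s),\mathsf Y(s'))=\mathsf P_\ell((s,s'))$, where $\mathsf P_\ell$ is the Legendre polynomial. Put $s'=\Omega^0/|\Omega^0|$.

Let $S$ be a solution of (2.5) at $p'$ with $L^2$ norm $1$, written in the final frame. By (5.4),
$$
\sum_n|(in\cdot\omega-\Omega^0)S_n|^2=o(\lambda^2).
$$
By (5.2) and $\lambda=o(\mu)$, the harmonics $0<|n|\le K^2$ of $S$ have total norm $o(1)$. Also, $S_0$ is within $o(1)$ of a multiple of $\mathsf Y(s')$.

In the same frame, $v$ becomes $\tilde v+o(1)$, where
$$
\tilde v=\operatorname{Rot}(-\psi-k\cdot z)\,U(0,a,z)^{-1}v.
$$
The gradient of $\tilde v$ is $O(K)$, so its harmonics of order above $K^2$ have total norm $o(1)$. Consequently,
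$$
f_v(p')\le|(\tilde v_0,\mathsf Y(s'))|+o(1).
$$

It remains to compute the mean $\tilde v_0$. We have
$$
\partial_1(\psi+k\cdot z)=\frac{\varphi_L-k_2+o(1)}{\xi'}.
$$
This is at least $\mathrm{const}/\varepsilon$ in absolute value, and the second derivative is $O(1/\varepsilon)$. Integration by parts shows that the components of $\tilde v$ of nonzero weight have mean $O(\varepsilon)$. So
$$
\tilde v_0=\langle v,\mathsf Y(s_0)\rangle_{L^2}\,\mathsf Y(\mathbf e)+o(1).
$$

The function $\mathsf Y(s_0)$ is a solution of (2.5) of norm $1$ at a point of $\mathcal I$. Since $s'\perp\mathbf e$, we conclude that
$$
f_v(p')\le|\mathsf P_\ell(0)|\sup_{\mathcal I}f_v+o(1).
$$
Finally, $|\mathsf P_\ell(0)|\le1/2$ for every $\ell\ge1$. ∎

## 6. Ergodicity of the motion in space

### 6.1. The tori around a steady rolling

Let $i\in\{1,3\}$ and $i'=4-i$. For the tori surrounding the circle $x_i=0$ we use the Poincaré section $x_2=0$, $x_{i'}>0$. The tori meet it in level curves of the Uhlenbeck integral
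$$
\Phi_i=x_i^2+\sum_{k\ne i}\frac{(x_i\dot x_k-x_k\dot x_i)^2}{2(b_k-b_i)}=\frac{R(b_i)}{\Pi'(b_i)}.
$$
At the steady rolling its quadratic part is
$$
\Big(1+\frac{b_{i'}}{b_2-b_i}\Big)x_i^2+\frac{\dot x_i^2}{2(b_{i'}-b_i)}.
$$
This form is definite; for $i=3$ this uses the triangle inequality.

Hence there are action–angle variables $(\delta^2,\theta)$ such that $\delta e^{i\theta}$ is a real-analytic coordinate on the section. The return map is $\theta\mapsto\theta+2\pi\alpha$, where we now take $\alpha=\varpi_2/\varpi_1$ for $i=1$ and $\alpha=\varpi_1/\varpi_2$ for $i=3$. Let $A(b,\delta,\theta)\in SO(3)$ be the transport over one return. It equals the identity at $\delta=0$.

**Lemma 6.1.** *For $b$ in an open dense subset of $\mathcal B$, the differential of $b\mapsto\alpha(b,0)$ is nonzero, and the cocycle $A$ is conjugate to*
$$
\exp\big(\delta^2M(b)+O(\delta^3)\big),\qquad 0\ne M(b)\in so(3).
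$$

*Proof.* Two averaging steps give this form, and their only divisors are $e^{2\pi ik\alpha}-1$ with $k=\pm1,\pm2$. Consider the connected domain in which the strict triangle inequalities hold and $b_i$ is strictly the smallest ($i=1$) or largest ($i=3$) of the three numbers. There $\alpha(b,0)$ is analytic and $M$ is a quotient of analytic functions. So it suffices to show that $\alpha$ is not constant and $M\not\equiv0$ for the symmetric shells $b_2=b_{i'}$.

For these shells, (2.2) gives $\alpha^2=2-b_i/b_2$ at $\delta=0$. This is not constant, and lies in $(0,2)\setminus\{1\}$. After rescaling $\delta$, the latitude of $\gamma$ is $\delta\cos\alpha\phi+O(\delta^3)$, where $\phi$ is the longitude. The geodesic curvature of $\gamma$ is $k_g=\pm(1-\alpha^2)\delta\cos\alpha\phi+O(\delta^3)$. To second order, the mean length of a revolution is $2\pi\big(1+(\alpha^2-1)\delta^2/4\big)$.

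In the frame formed by $\gamma$, its tangent and its normal, and with respect to arc length, equation (2.1) reads
$$
S_1'=2S_2,\qquad S_2'=-2S_1+k_gS_3,\qquad S_3'=-k_gS_2.
$$
To second order its mean rotation rate is $2+\langle k_g^2\rangle/(4-\alpha^2)$. The mean angle per revolution is therefore
$$
4\pi+3\pi\,\frac{\alpha^2-1}{4-\alpha^2}\,\delta^2+O(\delta^3).
$$
Thus $M\not\equiv0$. ∎

By a *box* we mean a region of parameters with analytic coordinates $(\alpha,\beta,\delta)$, where $(\alpha,\beta)$ ranges over an open set and $0\le\delta\le\delta_0$, such that for some $h>0$
$$
A\ \text{is holomorphic and}\ \|A\|\le e^{h/2}\quad\text{for }|\operatorname{Im}\theta|\le h. \tag{6.1}
$$
Let $\mathcal W\subset\mathcal P$ be the union of the interiors of all boxes.

For $b$ as in Lemma 6.1, a small neighbourhood of $(b,\delta=0)$ is a box with $h=1$. This proves property (i) of Theorem 2.1.

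For property (ii), let $b_k=1+t\beta_k$. The integral $t\Phi_i$ is analytic at $t=0$. There the orbits are great circles, and $t\Phi_i$ is a multiple of $\sum_k(\beta_k-\beta_i)(x\times\dot x)_k^2$. Its level curves on the section are those of an Euler top.

So, on any compact range of amplitudes short of the separatrix, the action–angle variables and $A$ are analytic up to $t=0$. At $t=0$ we have $A\equiv1$, which gives (6.1) for small $t$. On the same range, $\varpi_1$ and $\varpi_2$ are of exact order $1/t$, and $\varpi_3$ is of exact order $1$. Thus $\alpha-1$ is $t$ times a nonvanishing analytic function, and $\alpha$ can replace $t$ as a coordinate. This proves (ii).

### 6.2. Density of twisting arcs

**Lemma 6.2.** *Every nonempty open subset of a box contains a twisting arc.*

*Proof.* We consider only arcs along which $\delta$ alone varies. Fix $(\alpha_0,\beta_0)$. Let $\mathcal G$ be the set of $\delta$ such that $(\alpha_0,\beta_0,\delta)$ lies in the closure of the union of the twisting arcs. This set is closed, and we must show that it equals $[0,\delta_0]$.

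If $\alpha$ has denominator $q$ and Lemma 6.1 applies, the closed orbits have rotation angles $q|M|\delta^2+O(\delta^3)$. Such pairs $(\alpha,\beta)$ are dense, so $0\in\mathcal G$.

For $\alpha$ with denominator $q$, the trace of the transport along a closed orbit is $2\pi/q$-periodic in $\theta$. By (6.1) it is at most $3e^{hq/2}$ in absolute value for $|\operatorname{Im}\theta|\le h$. For real $\theta$ it therefore differs from its mean $\tau(\delta)$ by $O(e^{-hq/2})$. Since $A$ is orthogonal for real arguments, we also have
$$
|\tau(\delta)|\le3e^{Cq|\operatorname{Im}\delta|}. \tag{6.2}
$$

Suppose that $\mathcal G\ne[0,\delta_0]$. Let $\delta_1\in\mathcal G$ be the left endpoint of a complementary interval, and put $I=[\delta_1+d,\delta_1+2d]$ with $d$ small. For $(\alpha,\beta)$ near $(\alpha_0,\beta_0)$ there is no twisting arc over $I$.

For such $(\alpha,\beta)$ with large $q$, the oscillation of $\tau$ on $I$ is at most $e^{-hq/4}$. Otherwise, a subinterval on which $\tau$ crosses the middle third of its range would be a twisting arc.

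Apply the two constants theorem in the disc $|\delta-\delta_1|<4d$ slit along $I$, using (6.2). It gives
$$
\operatorname*{osc}_{[\delta_1-d,\ \delta_1+d]}\tau\le12\exp(-c_1hq+4Cdq)
$$
with an absolute constant $c_1>0$. If $d$ was chosen small enough, this tends to $0$ as $q\to\infty$.

On the other hand, $\delta_1\in\mathcal G$. So there is a twisting arc over a subinterval of $[\delta_1-d,\delta_1+d]$, with $(\alpha,\beta)$ arbitrarily close to $(\alpha_0,\beta_0)$. Apply Lemma 5.1 to it with $L=2$ and $\xi=1/n$. The transport along the closed orbits is conjugate to
$$
\operatorname{Rot}\big(2\pi n\,\nu(1/n,\delta)\big)+O(1/n).
$$
Since $\nu(0,\cdot)$ is not constant, the oscillation of $\tau$ on this subinterval tends to $4$ as $n\to\infty$. The denominators $q$ tend to infinity as well, so we have a contradiction. ∎

### 6.3. Proof of Theorem 2.1

Work in one of countably many coordinate neighbourhoods that cover $\mathcal W$, each contained in a box. Fix $\ell\ge1$ and a trigonometric polynomial $v$ with values in $V_\ell$. We claim that $\inf_Wf_v=0$ for every nonempty open set $W$ in this neighbourhood.

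Suppose that the infimum is $f_0>0$. By upper semicontinuity, $\{p\in W:f_v(p)<\frac32f_0\}$ is open and nonempty. It contains an open set $W'$ as in Proposition 4.1, applied to $V_1$. By Lemma 6.2, $W'$ contains a twisting arc. Proposition 5.1 now gives $f_0\le\frac34f_0$, which is absurd.

Thus the sets $\{f_v<1/n\}$ are open and dense. Intersect them over all $n$, all $\ell\ge1$ and a countable $L^2$-dense family of polynomials $v$. Then remove the parameters with rational $\alpha$. On the resulting dense $G_\delta$ set, the flow on $\mathbb T_p$ is uniquely ergodic and (2.5) has no nonzero $L^2$ solution. By the Peter–Weyl theorem, the Haar measure on $\mathbb T_p\times SO(3)$ is ergodic.

Unique ergodicity follows by Furstenberg's argument [8]. The points that are generic for the Haar measure form an $SO(3)$-invariant set, whose projection has full measure in $\mathbb T_p$. Every invariant probability measure projects to the Haar measure of $\mathbb T_p$. It therefore gives this set full measure, and so it coincides with the Haar measure. Since this measure has full support, the flow is minimal. ∎
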